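\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\MP}{MP}
\DeclareMathOperator{\MV}{MV}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CC{({\mathbb C}\setminus 0)}
\def\CP{\mathbb C\mathbb P}
\def\eg{e_{\rm gen}}

\begin{document}
\title{Euler discriminant via a pencil of systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Why do the degenerate systems of equations with prescribed monomials fill a hypersurface? Esterov proved that they do, and that the Euler characteristic of the solution set jumps in a fixed direction along each component. His proof goes through tropical geometry, a mixed analogue of the face poset, and Milnor numbers on toric varieties. We give a short proof that uses none of these.

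Draw a generic line through a degenerate system $f$, and regard the parameter on this line as one more unknown. However singular $f$ is, the new system has a smooth solution set, and is degenerate only at infinity. A B\'ezout-type count shows that its Euler characteristic falls short of the generic one. Counted fiberwise, the shortfall is the multiplicity at $f$ of the divisor of jumps of the Euler characteristic. Hence this divisor is effective and passes through every degenerate system.
\end{quote}
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Degenerate systems}
Let $A=(A_0,\ldots,A_k)$ be a tuple of non-empty finite sets in $\Z^n$. Let $\C[A]$ be the space of systems $f=(f_0,\ldots,f_k)$, where $f_i$ is a linear combination of the monomials $x^a$, $a\in A_i$. We write $Z_f$ for the solution set of $f=0$ in the torus $T=\CC^n$, and $e$ for the Euler characteristic. For a linear function $v:\Z^n\to\Z$, possibly zero, let $A_i^v$ be the subset of $A_i$ where $v$ is maximal. The system $f^v$ is obtained by keeping in each $f_i$ only the terms with exponents in $A_i^v$.

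\begin{defin}
A solution of $f=0$ is \textit{singular} if $df_0,\ldots,df_k$ are linearly dependent at it. The system $f$ is \textit{consistent} if $Z_f\neq\varnothing$, and \textit{regular} if it has no singular solutions in $T$. It is \textit{degenerate} if $f^v$ is not regular for some $v$.
\end{defin}

The dimension of a finite set means the dimension of its convex hull.

\begin{defin}
The tuple $A$ is \textit{full} if $\dim\sum_iA_i=n$. It is \textit{independent} if $\dim\sum_{i\in I}A_i\geqslant|I|$ for all $I$. It is \textit{relevant} if it is full and $\dim\sum_{i\in I}A_i\geqslant|I|-1$ for all $I$.
\end{defin}

Denote the set of degenerate systems by $B$, and its irreducible components by $B_j$. Let $\eg$ and $\eg+e_j$ be the values of $e(Z_f)$ at generic points of $\C[A]$ and of $B_j$ respectively. Let $R$ be the closure of the set of consistent systems, and put $c=\max(1,\codim R)$.

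\begin{theor}\label{main}
Let $A$ be full.
\newline 1) For $f\in\C[A]$, the following are equivalent:

a) every neighborhood of $f$ contains $f'$ with $Z_{f'}$ not diffeomorphic to $Z_f$;

b) every neighborhood of $f$ contains $f'$ with $e(Z_{f'})\ne e(Z_f)$;

c) $f$ is degenerate.

\noindent 2) The set $B$ is non-empty of pure codimension $c$, and $(-1)^{n-k+c-1}e_j>0$ for all $j$.
\newline 3) If $A$ is relevant, then $c=1$. Thus $B$ is a non-empty hypersurface, and $(-1)^{n-k}e_j>0$ for all $j$.
\end{theor}

This contains the main result of Esterov's paper \cite{est} (Theorems 1.1 and 1.4 and Proposition 1.5 there). Our contribution is the proof, which is completed in Section \ref{Suniv}.

\subsection{Euler discriminant and its multiplicities}
For relevant $A$, Esterov defines the \textit{Euler discriminant} $E_A$ as an equation of the divisor $(-1)^{n-k}\sum_je_jB_j$. Our proof also computes its multiplicity at every point.

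\begin{sledst}\label{mult}
If $A$ is relevant, then for every $f\in\C[A]$ and generic $g\in\C[A]$ we have
$$\deg E_A-\mult_fE_A=(-1)^{n-k}\,e\{(x,s)\in\CC^{n+1}\mid f(x)+sg(x)=0\}.$$
\end{sledst}

For example, let $n=1$, $k=0$, $A_0=\{0,\ldots,p\}$, and let $f\ne0$ have $r$ distinct roots in $T$. The set on the right is isomorphic to $\{x\in T\mid f(x)g(x)\neq0\}$, so the right hand side is $p+r$. We get $\deg E_A=2p$ and $\mult_fE_A=p-r$.

The system $f+sg$ is supported at the sets $A_i\times\{0,1\}$. This explains the assumption on $A$: it is relevant exactly when these sets form a full independent tuple.

\subsection{Relation to bifurcation sets}\label{Sbif}
Esterov extends the theorem to systems whose coefficients depend on parameters. We include this extension for completeness; the proof of Theorem \ref{main} does not use it.

Let finite sets $H_i\subset\Z^n\oplus\Z^m$, $m\geqslant1$, project onto $A_i$. Put $M=\CC^m$; we also allow $M=\C^m$ if $A_i\times\{0\}\subset H_i\subset\Z^n\times\Z^m_{\geqslant0}$ for all $i$. A system $\varphi\in\C[H]$ defines a map $F:M\to\C[A]$, $F(t)=\varphi(\cdot,t)$. Let $\pi$ be the projection of $\{\varphi=0\}\subset T\times M$ to $M$. Its \textit{bifurcation set} $B_\pi$ consists of the points of $M$ near which $\pi$ is not a trivial fibration.

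For a linear function $v$ on $\Z^n\oplus\Z^m$, let $K_v$ be the space of vectors in $\{0\}\times\R^m$ parallel to the affine span of $\sum_iH_i^v$. The system $\varphi$ is \textit{$r$-nondegenerate} if $\varphi^v$ is regular whenever $\dim K_v\leqslant r$.

\begin{theor}[\cite{est}, Theorems 1.16 and 4.4]\label{param}
Let $A$ be relevant, $\varphi$ be $1$-nondegenerate, and $D=E_A\circ F$.
\newline 1) We have $D\not\equiv0$ (for this, $0$-nondegeneracy is enough) and $B_\pi=\{D=0\}$.
\newline 2) At a generic point $t$ of a component of $B_\pi$, the multiplicity of $D$ is $(-1)^{n-k}\bigl(e(Z_{F(t)})-\eg\bigr)$.
\newline 3) We have $B_\pi\neq\varnothing$ if and only if $H$ is independent and $\dim\sum_iH_i>n$.
\newline 4) The Newton polytope of $D$ is $\sum_a\MP(H^a)$.
\end{theor}

Here $a=(a_0,\ldots,a_k)$ runs over the tuples of positive integers with sum $n+1$, the tuple $H^a$ contains $a_i$ copies of the convex hull of $H_i$, and $\MP$ is the mixed fiber polytope. See Section \ref{Sgen} for its definition and for the proof. The other results of \cite{est}, such as the factorization formulas for $E_A$, are not treated here.

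\subsection{Relation to earlier work}
The proof in \cite{est} has two separate halves. Purity comes from a tropical purity theorem, the adjacency of essential facings of $A$, and versal deformations of complete intersection singularities. The sign of $e_j$ comes from the list of codimension 1 components of $B$ and a formula for Milnor numbers (both from \cite{dcg}), together with a strict inequality for mixed volumes. We obtain both halves from one inequality, without identifying any component of $B$ or any singularity of $Z_f$.

Matsubara-Heo \cite[Theorem 2.11]{mh} proves that, in a flat family of very affine local complete intersections, the Euler characteristic drops in pure codimension 1. He uses Mellin transforms of $D$-modules, Kashiwara's index theorem and the Riemann--Hilbert correspondence. That theorem covers many families that we do not. However, it does not by itself identify the locus of the drop with $B$, and flatness excludes overdetermined systems.

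Our ingredients have the following precedents. For $k=n-1$, Proposition \ref{strict} is a case of Bernstein's second theorem \cite{bernst}, and Lemma \ref{count} is the standard principle behind it. For $k=0$, the set $B$ is given by the principal $A$-determinant \cite{gkz}, and Am\'endola et al.\ \cite[Theorem 13]{am} detect it by comparing a number of critical points with a B\'ezout number. Section \ref{Sreg} carries their idea over to complete intersections; see \cite{lnrw} for the corresponding Lagrange equations with generic coefficients. Pencils are a classical tool for computing degrees and multiplicities of dual varieties; see e.g.\ \cite{dimca} and \cite{par} for formulas in the spirit of Corollary \ref{mult}. Fiberwise counting of Euler characteristics, and multiplying the supports by a simplex, are both used in \cite[Section 4.3]{est}, after purity has been established.

The step that seems to be new is to pass the pencil through the degenerate system and to place that system on the toric boundary. For $k=0$, one can avoid the singularities of $Z_f$ by passing to the very affine manifold $T\setminus Z_f$. For $k>0$ this complement is usually not affine, and the pencil replaces it.

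\subsection{Structure of paper}
Section 2 states the results that we quote and recalls the toric compactification. Section 3 proves the key inequality for regular systems. Section \ref{Suniv} applies it to a pencil and proves Theorem \ref{main} and Corollary \ref{mult}. Section \ref{Sgen} deduces Theorem \ref{param}. No statement of \cite{est} or \cite{dcg} is assumed.

\section{Preliminaries}
Everything in this section is well known. ``Generic'' means ``outside a proper Zariski closed subset'', which may depend on all the data chosen before.

\subsection{Quoted results}
Apart from the Bertini--Sard theorem and the basics of toric varieties, the proof of Theorem \ref{main} relies on four general facts.

\smallskip\noindent\textbf{(E) Fiberwise counting} (\cite[Corollaire 5.1]{verdier}, \cite[Section 4.1]{sheaves}). The Euler characteristic of complex algebraic varieties is additive. For a morphism $Y\to S$, the Euler characteristic of the fiber is a constructible function on $S$. If it is a constant $e'$, then $e(Y)=e'\cdot e(S)$.

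\smallskip\noindent\textbf{(G) Gauss--Bonnet formula in the torus} (\cite{fk}, \cite[Theorem 1]{huh}). Let $Y\subset T$ be a smooth closed subvariety of pure dimension $d$. For generic $u\in\Z^n$, the function $x^u$ has exactly $(-1)^de(Y)$ critical points on $Y$. (This is the logarithmic Poincar\'e--Hopf formula for the form $d\log x^u$.)

\smallskip\noindent\textbf{(M) Degree and multiplicity} (\cite[Chapter 5]{mum}). Let $S$ be an irreducible closed subvariety of a vector space, and $f$ be any point of this space. If $\codim S=c$, then a generic affine $c$-plane through $f$ meets $S\setminus\{f\}$ in exactly $\deg S-\mult_fS$ points. If $\codim S>c$, it does not meet $S\setminus\{f\}$. Here $\mult_fS$ is positive for $f\in S$ and zero otherwise.

\smallskip\noindent\textbf{(R) Rado's theorem} (\cite{rado}). Given finitely many finite sets of vectors, one can choose linearly independent representatives, one from each set, provided that any $p$ of the sets together span a space of dimension at least $p$.

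\subsection{Toric compactification}
We follow Khovanskii \cite{kh77}. Write $\theta_l=x_l\,\partial/\partial x_l$ and $\theta=(\theta_1,\ldots,\theta_n)$. The operators $\theta_l$ preserve $\C[A]$ and commute with $f\mapsto f^v$.

Choose a smooth projective toric variety $X\supset T$ whose fan refines the normal fans of the convex hulls of all $A_i$. Polynomials supported at $A_i$ extend to sections of a line bundle $L_i$ on $X$, and these sections generate $L_i$. Every orbit $O\subset X$ is the image of the quotient map $T\to O$, $y\mapsto\lim_{z\to\infty}z^vy$, for some $v$, and every $v$ gives an orbit. In the frame of $L_i$ given by a monomial with exponent $a\in A_i^v$, the value of $f_i$ at this limit point is $y^{-a}f_i^v(y)$. Thus $f^v$ is regular if and only if the section $f|_O$ of $\bigoplus_iL_i$ is transversal to zero.

Let $P\to X$ be the bundle of lines in $L_0^*\oplus\ldots\oplus L_k^*$. It is a connected projective manifold of dimension $n+k$, equal to $T\times\CP^k$ over $T$. We write its points as $(x,\lambda)$. Each $g\in\C[A]$ defines a section $\langle\lambda,g\rangle=\sum_i\lambda_ig_i(x)$ of the line bundle $\mathcal O(1)$ on $P$, and these sections generate it. By the above formula for the values on an orbit, \textit{$f$ is degenerate if and only if the equations}
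\begin{equation}\label{deg}
f(x)=0,\qquad\langle\lambda,\theta_1f\rangle=\ldots=\langle\lambda,\theta_nf\rangle=0
\end{equation}
\textit{have a solution in $P$. It is regular if and only if they have none over $T$.}

\begin{lemma}\label{basic}
1) The set $R$ is irreducible and contains $B$. Its generic point is a consistent system.
\newline 2) The set $B$ is a proper Zariski closed subset of $\C[A]$, and $0\in B$.
\newline 3) The sets $Z_f$ form a smooth locally trivial fibration over $\C[A]\setminus B$.
\end{lemma}

\begin{proof}
1) The set $\bar Q=\{(f,x)\in\C[A]\times X\mid f(x)=0\}$ is a vector bundle over $X$. So it is irreducible, and its part over $T$ is dense. Since $X$ is compact, the image of $\bar Q$ in $\C[A]$ is closed. This image therefore equals $R$, and it contains $B$ by (\ref{deg}). The consistent systems form a dense constructible subset of it.

2) The set $B$ is closed by (\ref{deg}), because $P$ is projective. On each of the finitely many orbits, a generic $f$ is transversal to zero by Bertini--Sard, so $B\ne\C[A]$. The zero system is not regular.

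3) Over $\C[A]\setminus B$, the projection of $\bar Q$ is proper. It is a submersion on $\bar Q$ and on each stratum of the normal crossing divisor $\{x\notin T\}\subset\bar Q$. By a partition of unity, vector fields on the base lift to vector fields tangent to these strata, and their flows give local trivializations.
\end{proof}

\begin{lemma}\label{rado}
If $A$ is independent, then a generic system in $\C[A]$ is consistent.
\end{lemma}

\begin{proof}
By (R), there are $a_i,b_i\in A_i$ with linearly independent differences $a_i-b_i$. The point $(1,\ldots,1)$ is a non-singular solution of the system $x^{a_i}-x^{b_i}=0$, $i=0,\ldots,k$. By the implicit function theorem all nearby systems are consistent, so $R=\C[A]$.
\end{proof}

\section{Regular systems}\label{Sreg}
In Section \ref{Scount}, we show that a non-simple or otherwise uncounted zero of a section uses up a part of its B\'ezout number. In Section \ref{Sstrict}, we apply this to the critical points of a monomial on a smooth complete intersection.

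\subsection{Zeros of sections}\label{Scount}
Let $\mathcal E$ be a vector bundle of rank $\dim P$ on $P$, generated by a finite-dimensional space of sections $W$. The set $I=\{(w,p)\in W\times P\mid w(p)=0\}$ is a vector bundle over $P$, so it is irreducible of dimension $\dim W$. Hence all sections in some non-empty Zariski open set $U\subset W$ have the same finite number $\nu$ of zeros. A zero is \textit{simple} if the section is transversal to zero there.

\begin{lemma}\label{count}
Assume that $\nu>0$, and let $p_1,\ldots,p_r$ be distinct simple zeros of $w\in W$. If $w$ has no other zeros, then $r=\nu$. Otherwise $r<\nu$.
\end{lemma}

\begin{proof}
Every section close to $w$ has exactly one zero near each $p_i$. If $w$ has no other zeros, then neither do nearby sections, because $P$ is compact. So $r=\nu$.

Now let $p$ be another zero of $w$, isolated or not. Since $\nu>0$, the part of $I$ over $U$ is non-empty and Zariski open, hence dense in the classical topology. So there is $(w',p')\in I$ with $w'\in U$ arbitrarily close to $(w,p)$. The section $w'$ vanishes at $p'$ and near each $p_i$, so $\nu\geqslant r+1$.
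\end{proof}

\subsection{Euler characteristic of a regular system}\label{Sstrict}

\begin{utver}\label{strict}
Assume that $n\geqslant1$, that $A$ is full, and that a generic system in $\C[A]$ is consistent. Put $d=n-k-1$ and $N=(-1)^d\eg$. Then $N>0$, and
$$(-1)^de(Z_h)<N$$
for every system $h\in\C[A]$ that is regular but degenerate.
\end{utver}

\begin{proof}
We apply Lemma \ref{count} to $\mathcal E=L_0\oplus\ldots\oplus L_k\oplus\mathcal O(1)^{n-1}$ and $W=\C[A]^n$. An element $(h,g_1,\ldots,g_{n-1})\in W$ stands for the section
$$\bigl(h(x),\ \langle\lambda,g_1\rangle,\ldots,\langle\lambda,g_{n-1}\rangle\bigr).$$
Put $C_h=\{(x,\lambda)\in P\mid h(x)=0\}$. Its part over $T$ is $Z_h\times\CP^k$.

\textbf{I.} We show that $\nu>0$. For generic $h$, the set $Z_h\times\CP^k$ is non-empty of dimension $n-1$. The sections $\lambda_ix^a$, $a\in A_i$, of $\mathcal O(1)$ define a morphism $\psi$ from $P$ to a projective space. On the open set where $x\in T$ and all $\lambda_i\ne0$, this morphism has finite fibers. Indeed, $\psi(x,\lambda)$ determines $x^{a-b}$ for all $a,b\in A_i$ and all $i$. Since $A$ is full, this leaves finitely many possibilities for $x$, and each of them determines $\lambda$. Thus the projective variety $\psi(C_h)$ has dimension at least $n-1$, and any $n-1$ linear forms $g_1,\ldots,g_{n-1}$ have a common zero on it.

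\textbf{II.} Let $h$ be regular. Then the logarithmic Gauss map
$$\gamma:Z_h\times\CP^k\to\CP^{n-1},\qquad(x,\lambda)\mapsto\Bigl[\sum\nolimits_i\lambda_i\,\theta h_i(x)\Bigr],$$
is a well-defined map of manifolds of dimension $n-1$ (its domain may be empty). By the Lagrange multiplier rule, the points of $\gamma^{-1}[u]$ correspond bijectively to the critical points of $x^u$ on $Z_h$. Choose a generic $u\in\Z^n$. Then $u_n\ne0$, the point $[u]$ is a regular value of $\gamma$, and it has $(-1)^de(Z_h)$ preimages by (G). In other words, the section
$$w=\bigl(h,\ u_n\theta_1h-u_1\theta_nh,\ \ldots,\ u_n\theta_{n-1}h-u_{n-1}\theta_nh\bigr)\in W$$
has exactly $(-1)^de(Z_h)$ zeros over $T$, and all of them are simple.

\textbf{III.} Let $h$ be nondegenerate. Then the equations (\ref{deg}) for $h$ have no solutions, so $\gamma$ extends to $C_h$, and the zeros of $w$ form the fiber of this extension over $[u]$. Since $h$ is transversal to zero on every orbit, the part of $C_h$ over $X\setminus T$ has dimension less than $n-1$, and its image misses the generic point $[u]$. So $w$ has no zeros besides those of Step II, and Lemma \ref{count} gives $N=\nu$.

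\textbf{IV.} Let $h$ be regular but degenerate. Then the equations (\ref{deg}) for $h$ have a solution over $X\setminus T$. It is one more zero of $w$, so Lemma \ref{count} gives $(-1)^de(Z_h)<\nu=N$.
\end{proof}

\section{Euler discriminant}
In Section \ref{Suniv}, we turn an arbitrary degenerate system into a regular one by adding unknowns, and this proves the main theorem. Section \ref{Sgen} treats coefficients that depend on parameters.

\subsection{Universal case}\label{Suniv}
The reader may keep in mind the case $c=1$, in which the planes below are lines.

\begin{proof}[Proof of Theorem \ref{main}.2]
Let $\Delta\subset\Z^c$ consist of $0$ and the standard basis vectors, and put $\hat A_i=A_i\times\Delta$. The elements of $\C[\hat A]$ are exactly the systems
$$h(x,s)=f(x)+s_1g_1(x)+\ldots+s_cg_c(x),\qquad f,g_1,\ldots,g_c\in\C[A],$$
on the torus $T\times\CC^c$. Put $d=n+c-k-1$ and $m_j=(-1)^de_j$.

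Take any $f$, and then a generic $g=(g_1,\ldots,g_c)$. The map $s\mapsto h(\cdot,s)$ parametrizes a generic $c$-plane through $f$, by means of a generic basis. So the intersection points provided by (M) have all their coordinates $s_l$ non-zero.

\textbf{I.} \textit{Proposition \ref{strict} applies to $\hat A$.} This tuple is full. A generic $c$-plane contains a generic point of $R$: either $R=\C[A]$, or $\codim R=c$ and we use (M) with $f\notin R$. So a generic system in $\C[\hat A]$ is consistent. Let $\hat N$ be the generic value of $(-1)^de(Z_h)$ on $\C[\hat A]$.

\textbf{II.} \textit{If $f\in B$, then $(-1)^de(Z_h)<\hat N$.} Since $s_1\ne0$, the map $(x,s,g)\mapsto h(x,s)\in\C^{k+1}$ is a submersion, already in the direction of $g_1$. By Bertini--Sard, $h$ is regular for generic $g$. On the other hand, some $f^v$ is not regular, and $h^{\hat v}(x,s)=f^v(x)$ for $\hat v=(v,-1,\ldots,-1)$. So $h$ is degenerate, and Proposition \ref{strict} gives the inequality.

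\textbf{III.} \textit{We count $e(Z_h)$ fiberwise.} By Lemma \ref{basic}, $\codim B\geqslant c$. Let $J$ index the components of $B$ of codimension exactly $c$. By (M), outside $f$ our plane avoids any given subvariety of codimension greater than $c$. In particular, it avoids the other components of $B$, the pairwise intersections of components, and the points of $B_j$ where the Euler characteristic differs from $\eg+e_j$.

Thus, for each $j\in J$, the projection $Z_h\to\CC^c$ has $\deg B_j-\mult_fB_j$ fibers coming from $B_j$, each with Euler characteristic $\eg+e_j$. All the remaining fibers have Euler characteristic $\eg$. Since $e\bigl(\CC^c\bigr)=0$, fact (E) gives
\begin{equation}\label{pencil}
(-1)^de(Z_h)=\sum_{j\in J}m_j\,(\deg B_j-\mult_fB_j).
\end{equation}

\textbf{IV.} For generic $f$, formula (\ref{pencil}) reads $\hat N=\sum_{j\in J}m_j\deg B_j$. Subtracting (\ref{pencil}) from this equality and using Step II, we get
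$$\sum_{j\in J}m_j\mult_fB_j>0\qquad\mbox{for every }f\in B.$$
So every point of $B$ lies on a component of codimension $c$. Taking a point that lies on $B_j$ and on no other component, we get $m_j>0$. Finally, $B$ is non-empty, because it contains $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1]
The implication (b)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(c) follows from Lemma \ref{basic}. If $f\in B_j$, then both values $\eg$ and $\eg+e_j$ occur in every neighborhood of $f$. They are distinct by Part 2, so one of them differs from $e(Z_f)$. This proves (c)$\Rightarrow$(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.3 and Corollary \ref{mult}]
If $A$ is relevant, then the sets $A_i\times\{0,1\}$ are independent. By Lemma \ref{rado}, a generic line $f+sg$ meets $R$. Hence $\codim R\leqslant1$, that is, $c=1$. The corollary is now formula (\ref{pencil}).
\end{proof}

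\subsection{General case}\label{Sgen}
We deduce Theorem \ref{param} by restricting $\varphi$ to a translate of a one-parameter subgroup of $\CC^m$. Lemmas \ref{codim} and \ref{base} adapt Esterov's arguments (\cite{est}, Lemmas 4.3 and 4.5 and Theorem 3.3). We use two remarks. First, there are finitely many spaces $K_v$, and $v$ vanishes on $K_v$. Second:

\smallskip\noindent$(*)$ At a root $y$ of a polynomial $p=\sum c_ay^a$, the vector $\theta p(y)$ is parallel to the complex affine span of the support. Indeed, it equals $\sum c_ay^a(a-a')$ for any fixed $a'$.

\begin{lemma}\label{codim}
Let $\varphi$ be $r$-nondegenerate, $r\leqslant m$. For every $w:\Z^n\to\Z$, the set $\Sigma_w$ of singular solutions of $\varphi^{(w,0)}=0$ projects to a set of codimension greater than $r$ in $\CC^m$.
\end{lemma}

\begin{proof}
Otherwise $\Sigma_w$ dominates the torus of some $m-r$ of the coordinates $t_l$. The covectors on $\R^m$ that vanish on some $K_v$ with $\dim K_v>r$ fill finitely many subspaces of dimension less than $m-r$. Choose $u'\in\Z^{m-r}$ outside the coordinate projections of these subspaces. Lift a generic translate of the curve $z^{u'}$ to a Puiseux arc $z^{v'}(y+o(1))$, $z\to\infty$, in $\Sigma_w$, where $y\in\CC^{n+m}$.

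Taking leading terms in the equations and in their logarithmic derivatives, we see that $y$ is a singular solution of $(\varphi^{(w,0)})^{v'}=0$. This system is $\varphi^v$ for $v=v'+(qw,0)$ with $q\gg0$. The choice of $u'$ forces $\dim K_v\leqslant r$, a contradiction.
\end{proof}

Let $\varphi$ be $1$-nondegenerate. Choose a generic linear function $u:\Z^m\to\Z$, and then a generic $t_0\in\CC^m$. Put $h(x,z)=\varphi(x,t_0z^u)$. Then $h\in\C[H']$, where $H_i'\subset\Z^n\oplus\Z$ is the image of $H_i$ under ${\rm id}\oplus u$.

\begin{lemma}\label{curve}
The system $h\in\C[H']$ is nondegenerate.
\end{lemma}

\begin{proof}
We have $h^{(w,b)}(x,z)=\varphi^v(x,t_0z^u)$ with $v=(w,bu)$. If $b\ne0$, then $u$ vanishes on $K_v$, so $K_v=0$ by the genericity of $u$. Hence $\varphi^v$ is regular. By $(*)$ and $K_v=0$, the vectors $\theta\varphi_i^v$ at a solution remain independent when we keep only their first $n$ coordinates. So $h^{(w,b)}$ is regular.

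If $b=0$, then the curve $t_0z^u$ misses the projection of $\Sigma_w$ by Lemma \ref{codim}. Since $(x,z,t_0)\mapsto(x,t_0z^u)$ is a submersion, $h^{(w,0)}$ is regular by Bertini--Sard.
\end{proof}

\begin{lemma}\label{base}
Let $G_i\subset\Z^n\oplus\Z$ project onto $A_i$, let $p\in\C[G]$ be nondegenerate, and put $\Gamma(z)=p(\cdot,z)$. Then for every $z_0\ne0$ we have
$$\ord_{z_0}(E_A\circ\Gamma)=(-1)^{n-k}\bigl(e(Z_{\Gamma(z_0)})-\eg\bigr).$$
Consequently, $(-1)^{n-k}e(Z_p)$ is the difference between the highest and the lowest degree of the Laurent polynomial $E_A\circ\Gamma$.
\end{lemma}

\begin{proof}
By Bertini--Sard, $\Gamma^{-1}(B)$ is finite. Take a small closed disc $U$ centered at $z_0$. The section $p$ on $X\times U$ is transversal to zero on $O\times U$ and on $O\times\partial U$ for every orbit $O$. As in Lemma \ref{basic}.3, adding a small $g\in\C[A]$ to $p$ does not change its zero set in $T\times U$ up to diffeomorphism.

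For generic $g$, the disc $\Gamma(U)+g$ meets each $B_j$ transversally at generic points. Their number $i_j$, counted in $U$, is the intersection index of $\Gamma$ and $B_j$ at $z_0$. Counting the compactly supported Euler characteristic of the two zero sets fiberwise, we get $e(Z_{\Gamma(z_0)})=\eg+\sum_je_ji_j$. This is the first claim. The second follows by (E), on summing over all $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{param}, Parts 1 and 2]
Lemma \ref{codim} with $r=0$ and Bertini--Sard give $D\not\equiv0$. Lemma \ref{basic}.3 gives $B_\pi\subset\{D=0\}$. If $M=\C^m$, then $F(0)^w=\varphi^v$ for $v=(w,-1,\ldots,-1)$, and $K_v=0$; hence $D(0)\neq0$. So, for either choice of $M$, every component of $\{D=0\}$ meets the torus.

The curve $t_0z^u$ crosses every such component transversally at generic points. Lemmas \ref{curve} and \ref{base} then give the formula of Part 2 for each component. In particular, the Euler characteristic jumps along each of them, so $\{D=0\}\subset B_\pi$.
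\end{proof}

\begin{proof}[Proof of Part 3]
The set $B_\pi$ is empty if and only if $D$ is a monomial. By Lemma \ref{base}, this means $e(Z_h)=0$. If $H'$ is full and independent, then $e(Z_h)\ne0$ by Lemma \ref{rado} and Proposition \ref{strict}. If $H'$ is not full, then a one-dimensional torus acts freely on $Z_h$, so $e(Z_h)=0$. If $H'$ is not independent, then every solution is singular by $(*)$, so $Z_h$ is empty.

Finally, for generic $u$ we have
$$\dim\sum_{i\in I}H_i'=\min\Bigl(\dim\sum_{i\in I}H_i,\ 1+\dim\sum_{i\in I}A_i\Bigr).$$
Since $A$ is relevant, $H'$ is full and independent exactly under the stated condition.
\end{proof}

For the last part we need two more classical facts. Khovanskii's formula \cite{kh78} states that $(-1)^{n-k}e(Z_p)=\sum_a\MV(G^a)$ for $p$ as in Lemma \ref{base}. Here $\MV$ is the mixed volume, normalized to be $(n+1)!$ times the volume when all its arguments coincide. The mixed fiber polytope \cite{mcm} is the symmetric Minkowski-multilinear function of $n+1$ polytopes in $\R^n\oplus\R^m$ whose values are polytopes in $\R^m$ satisfying
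$$\max u|_{\MP(S,\ldots,S)}=(n+1)!\int\max\{u(\eta)\mid(\xi,\eta)\in S\}\,d\xi$$
for all $u$. The integral is taken over the projection of $S$ to $\R^n$.

\begin{proof}[Proof of Part 4]
Take an integer $q\gg0$ and a generic $g\in\C[A]$. Put $G_i=H_i'\cup(A_i\times\{-q\})$ and $p=h+z^{-q}g$. The system $p^{(w,b)}$ equals $h^{(w,b)}$ for $b>0$, equals $z^{-q}g^w$ for $b<0$, and is regular by Bertini--Sard for $b=0$. So $p$ is nondegenerate.

The highest degree of $E_A(p(\cdot,z))$ is the maximum $\mu$ of $u$ on the Newton polytope of $D$. Its lowest degree is $-q\deg E_A=-q\hat N$. Apply Lemma \ref{base}, and Khovanskii's formula for both $G$ and $\hat A$:
$$\mu=\sum_a\Bigl(\MV(G^a)-\MV\bigl((A\times[-q,0])^a\bigr)\Bigr).$$
The convex hulls of $G_i$ and $A_i\times[-q,0]$ depend additively on the pair $(H_i,q)$. So each summand is the value of a symmetric multilinear function of $n+1$ such pairs. On the diagonal, this function is the integral above, multiplied by $(n+1)!$. By polarization, the summand equals $\max u|_{\MP(H^a)}$. Thus the two polytopes of Part 4 have equal support functions at every generic $u$, and so they coincide.
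\end{proof}

\end{document}
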